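# Universality of proper local scoring rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Homogeneous local scoring rules allow a model to be fitted without its normalizing constant, but the familiar ones can be very inefficient. We show that this loss is not intrinsic. On any compact set of parameter values in a real-analytic model, every regular proper scoring rule coincides exactly with a homogeneous proper local rule. In particular, maximum likelihood is minimum-score estimation for such a rule. The order of the rule is finite on a compact sample space, and also for the log score in polynomial exponential families on $\mathbb R^d$. In general it is finite on each compact set, and this cannot be improved. We also give an explicit family of finite-order rules, chosen without reference to any model, whose efficiency comes arbitrarily close to one in every regular analytic model on $\mathbb R^d$.

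## 1. Introduction

A *scoring rule* assigns a loss $S(x,Q)$ to a forecast distribution $Q$ once the outcome $x$ is known. It is *proper* if a forecaster who believes $P$ can do no better, in expectation, than to report $P$. Minimizing the total score of a sample over a model gives an estimator, and the log score $-\ln q(x)$ gives maximum likelihood.

Parry, Dawid and Lauritzen (2012), referred to below as PDL, found a large class of proper rules involving only finitely many derivatives of the density $q$ at $x$. These *key local* rules are *homogeneous*: multiplying $q$ by a constant does not change them. The best known is that of Hyvärinen (2005),
$$
S(x,Q)=\Delta\ln q(x)+\tfrac12|\nabla\ln q(x)|^2 ,
$$
which underlies score matching. Homogeneity removes the need to normalize, and raises the question of what is given up in return. For the Hyvärinen rule the loss of efficiency can be arbitrarily severe. It is natural to blame locality, since the derivatives of $\ln q$ within one mode seem to say almost nothing about the mass of another.

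In this paper we show that locality and homogeneity in themselves cost nothing. Take a real-analytic model $\{Q_\theta\}$, a compact set $\Theta$ of parameter values, and any proper rule $S$ that is smooth and nondegenerate on the model. We construct a proper key local rule $S_\phi$ such that
$$
S_\phi(x,Q_\theta)=S(x,Q_\theta)\qquad\text{for all }x\text{ and all }\theta\in\Theta .
$$
Here $S$ may be the log score, which is not homogeneous, or the Brier or continuous ranked probability score, which are not local. It is easy to see that sufficiently many derivatives at a point determine $\theta$. The difficulty is to make the rule proper for distributions outside the model too.

The rule $S_\phi$ is tailored to the model. Our second main result removes this dependence: one explicit family of rules approaches full efficiency in all regular analytic models.

Sections 2 and 3 set out the models and rules to be considered. Section 4 shows how differential operators can imitate integral operators on an analytic model, and Section 5 extends the resulting operators to a concave generator. These are combined in Section 6 to prove the main theorem. Section 7 obtains finite order for polynomial exponential families, and Section 8 constructs the model-free rules. Section 9 shows that the order cannot be bounded and that analyticity cannot be weakened to smoothness.

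### 1.1. Related work

Bernardo (1979) showed that the log score is essentially the only proper rule depending on $q(x)$ alone. Ehm and Gneiting (2012) characterized the second-order rules on the line, and Parry (2016) studied multivariate rules.

Wenliang and Kanagawa (2020) described the blindness of score-based methods to mixing proportions. Koehler, Heckett and Risteski (2023) related the efficiency of score matching to isoperimetry, and showed that it can be exponentially small. For polynomial exponential families, Pabbaraju et al. (2023) bounded the asymptotic loss by a polynomial factor, and Smedira et al. (2026) gave finite-sample bounds. Score matching is exactly efficient in certain Gaussian models (Forbes and Lauritzen, 2015).

Efficiency can also be approached or attained by leaving the local class. One may use auxiliary noise (Gutmann and Hyvärinen, 2012), a preliminary density estimate (Uehara et al., 2020), or smoothed versions of the model (Chewi et al., 2025). Closest to the present work, Ebner et al. (2025) obtain efficient univariate estimating equations from Stein identities with parameter-dependent test functions. Their optimal test function appears in Example 3.1. Such equations do not by themselves supply a proper scoring rule.

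Our proofs borrow three devices. The first is the deduction of Runge-type approximation from unique continuation (Lax, 1956). The second is the smoothing of a convex function away from a given set (Ghomi, 2002). The third is polynomial approximation with an exponential weight (Lubinsky, 2007).

## 2. Scoring rules on a model

The sample space $\mathcal X$ is either $\mathbb R^d$ or a compact connected real-analytic manifold without boundary, equipped with a Riemannian metric. Integrals are with respect to volume, and $\mathcal P$ denotes the distributions with a smooth, strictly positive density. Write $S(P,Q)=\int p(x)S(x,Q)\,dx$. The rule is proper relative to a class if $S(P,Q)\ge S(P,P)$ for all $P,Q$ in that class, and strictly proper if equality forces $P=Q$.

### 2.1. Regularity

An *analytic model* is a family $\{Q_\theta:\theta\in U\}\subset\mathcal P$, with $U\subset\mathbb R^n$ open, such that $q_\theta(x)$ is real-analytic in $(x,\theta)$. Put $s_\eta(x)=S(x,Q_\eta)$ and $S(\theta,\eta)=S(Q_\theta,Q_\eta)$.

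**Definition 2.1.** The rule $S$ is *regular* on the model if:

1. $s_\eta(x)$ is smooth in $(x,\eta)$;
2. $q_\theta(x)s_\eta(x)$ and each of its derivatives in $(\theta,\eta)$ are dominated, locally uniformly in $(\theta,\eta)$, by integrable functions of $x$;
3. $S(\theta,\cdot)$ has its unique minimum at $\theta$, with positive definite Hessian $J(\theta)$.

For the log score, the third condition says that the model is identifiable and has nonsingular Fisher information. For instance, the log, Brier and continuous ranked probability scores are all regular on finite normal mixtures with positive weights and strictly ordered means.

Fix a compact set $\Theta\subset U$. Choose compact sets $\Theta_1,\Theta_2\subset U$ with $\Theta\subset\operatorname{int}\Theta_1$ and $\Theta_1\subset\operatorname{int}\Theta_2$. For a smooth function $R(\theta,\eta)$ define
$$
\Gamma R(\theta,\eta)=R(\theta,\eta)-R(\theta,\theta).
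$$
Call $R$ *stationary* if $\partial_\eta R=0$ at $\eta=\theta$ for all $\theta\in\Theta_1$. Let $\|R\|$ be the largest absolute value, on $\Theta_1\times\Theta_2$, of $R$ and its first and second $\eta$-derivatives.

Taylor's theorem near the diagonal, and compactness away from it, give positive constants $c_0,C_0$ such that on $\Theta_1\times\Theta_1$
$$
\Gamma S\ge c_0|\theta-\eta|^2\quad\text{for the given regular }S,\tag{1}
$$
$$
|\Gamma R|\le C_0\|R\|\,|\theta-\eta|^2\quad\text{for every stationary }R.\tag{2}
$$

### 2.2. Efficiency

The *minimum-score estimator* minimizes $\sum_i s_\theta(x_i)$ over $\Theta$. Under the usual conditions its asymptotic covariance is $J^{-1}KJ^{-1}$, where $K=\mathrm E_\theta(\partial_\theta s_\theta\,\partial_\theta s_\theta^{\top})$. The benchmark is $I^{-1}$, where $I$ is the covariance of $\ell_\theta=\partial_\theta\ln q_\theta$. For a scalar parameter, the *efficiency* $J^2/(KI)$ is the squared correlation of $\partial_\theta s_\theta$ and $\ell_\theta$.

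## 3. Local scoring rules

Fix finitely many smooth vector fields $\partial_i$ spanning every tangent space. On $\mathbb R^d$ these are the coordinate derivatives. For a word $\alpha$ in the indices, let $\partial_\alpha$ be the corresponding composition, and write $q_\alpha=\partial_\alpha q$, with $q_\emptyset=q$.

**Definition 3.1.** A *generator* is a smooth function
$$
\phi=q_\emptyset\,\Phi(x,u),\qquad u=(q_\alpha/q_\emptyset)_{|\alpha|\ge1},
$$
which, for $x$ in any compact set, involves only finitely many coordinates of $u$. It has *finite order* if the same finite set of coordinates serves for all $x$. It is *concave* if $\Phi$ is concave in $u$.

For a density $q$, define a linear differential operator $L[q]$ and a scoring rule $S_\phi$ by
$$
L[q]=\sum_\alpha\frac{\partial\phi}{\partial q_\alpha}\,\partial_\alpha,\qquad S_\phi(x,Q)=(L[q]^*1)(x).\tag{3}
$$
The coefficients are evaluated at the derivatives of $q$, and $*$ denotes the formal adjoint. On the line, (3) is PDL's formula for a key local rule. Both $L[q]$ and $S_\phi$ are unchanged when $q$ is rescaled. A generator of order $k$ gives a rule of order at most $2k$.

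Let $u^p$ and $u^q$ be the values of $u$ for densities $p$ and $q$. The *pointwise divergence* is
$$
b(x;p,q)=L[q]p-L[p]p=p\,\{\Phi(u^q)+\nabla_u\Phi(u^q)\cdot(u^p-u^q)-\Phi(u^p)\}.
$$
The next lemma is PDL's propriety argument in this notation.

**Lemma 3.1.** *Let $\phi$ be concave. Then $b\ge0$. If $\phi$ vanishes for $x$ outside a compact set, in particular if $\mathcal X$ is compact, then $S_\phi$ is proper relative to $\mathcal P$.*

*Proof.* A concave function lies below its tangent planes, so $b\ge0$. For a differential operator $L$ put
$$
\beta(L,p)=p\,L^*1-Lp.\tag{4}
$$
This is bilinear, and integrates to zero if either $p$ or the coefficients of $L$ have compact support. Hence $S_\phi(P,Q)=\int L[q]p$, and $S_\phi(P,Q)-S_\phi(P,P)=\int b$. ∎

Without compact support, boundary terms must be controlled by restricting the class of distributions (PDL, Section 10). We use the class $\mathcal P_\Theta$ of all $P\in\mathcal P$ whose density is, outside some compact set, a constant multiple of some $q_\theta$ with $\theta\in\Theta$. If $\mathcal X$ is compact, then $\mathcal P_\Theta=\mathcal P$.

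**Example 3.1 (Mixing proportions).** On the line let $q_\theta=(1-\theta)f_0+\theta f_1$, with $\theta\in[\theta_1,\theta_2]\subset(0,1)$. Here $f_0,f_1$ are normal densities with a common variance and means $\mu_0<\mu_1$. Let $F_0,F_1$ be their distribution functions, and put $W=f_0f_1'-f_1f_0'>0$.

The function $u_\theta=q_\theta'/q_\theta$ satisfies $\partial_\theta u_\theta=W/q_\theta^2>0$. We can therefore choose a smooth concave $\Phi(x,u)$, with $u=q'/q$, such that
$$
\Phi_{uu}(x,u_\theta)=-q_\theta\,(F_0-F_1)/W,\qquad \Phi_u(x,u_{\theta_1})=0 .
$$
Differentiating $S_\phi=\Phi-u\Phi_u-\frac{d}{dx}\Phi_u$ along the model gives
$$
\partial_\theta S_\phi(x,Q_\theta)=-q_\theta^{-1}(q_\theta\Phi_{uu}\,\partial_\theta u_\theta)'=-(f_1-f_0)/q_\theta=-\partial_\theta\ln q_\theta .
$$
The boundary term $q_\theta\Phi_u(x,u_\eta)=q_\theta\int_{\theta_1}^\eta(F_1-F_0)q_\tau^{-1}\,d\tau$ vanishes at $\pm\infty$. So this second-order rule reproduces maximum likelihood, however far apart the components are.

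## 4. Analytic continuation

Let $\mathcal E$ be the closure in $C^\infty(U)$ of the span of the functions $\theta\mapsto q_\theta(y)$, $y\in\mathcal X$. Call a smooth function $f(x,\theta,\eta)$ *admissible* if $f(x,\cdot,\eta)\in\mathcal E$ for all $x,\eta$. A vector field depending on $(\theta,\eta)$ is admissible if its components are.

By the Hahn–Banach theorem, $\mathcal E$ consists of the functions annihilated by every compactly supported distribution on $U$ that annihilates all the $q_\cdot(y)$. Admissibility is therefore preserved by continuous linear operations in $x$. By the domination condition, $S(\cdot,\eta)\in\mathcal E$ for every regular $S$.

**Lemma 4.1.** *For every $x_0$, the functions $\theta\mapsto\partial_\alpha q_\theta(x_0)$ span a dense subspace of $\mathcal E$.*

*Proof.* They belong to $\mathcal E$, being limits of difference quotients. Suppose that a compactly supported distribution $\mu$ annihilates them. The function $y\mapsto\langle\mu,q_\cdot(y)\rangle$ is analytic and vanishes to infinite order at $x_0$. It therefore vanishes identically, and $\mu$ annihilates $\mathcal E$. ∎

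From now on, $H_\eta$ and $L_\eta$ denote differential operators in $x$ whose coefficients are smooth in $(x,\eta)$.

**Lemma 4.2.** *Every admissible $f$ is a limit, in $C^\infty(\mathcal X\times U\times U)$, of functions $H_\eta q_\theta(x)$ with $H_\eta$ of finite order.*

*Proof.* Restrict $\theta$ and $\eta$ to a compact set. By a partition of unity, it suffices to approximate on a neighbourhood $V$ of a given point $x_0$, provided that $V$ does not depend on the accuracy.

In analytic coordinates, $q$ extends holomorphically to the product of a polydisc about $x_0$ and a complex neighbourhood of the compact parameter set. Let $V$ be the real part of the concentric polydisc of one quarter the radius. For every multi-index $\beta$,
$$
\sum_{|\gamma|\le N}\frac{(x_0-x)^\gamma}{\gamma!}\,\partial^{\beta+\gamma}q_\theta(x)\longrightarrow\partial^\beta q_\theta(x_0)\qquad(N\to\infty),
$$
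uniformly for $x\in V$, together with all derivatives in $(x,\theta)$.

By Lemma 4.1, we can therefore approximate on $V$ every product $a(x,\eta)w(\theta)$ with $a$ smooth and $w\in\mathcal E$. Finally, mollify $f$ in $(x,\eta)$ and replace the convolution by a Riemann sum. This approximates $f$ by finite sums of such products. ∎

Approximation alone would not preserve a minimum at $\eta=\theta$. We also need an error that is exactly stationary.

**Lemma 4.3.** *Suppose that some rule $S$ is regular on the model. Let $F$ be an admissible vector field, $K\subset\mathcal X$ compact and $\delta>0$. There is a vector-valued operator $H_\eta$ of finite order such that $e=F-H_\eta q_\theta$ is stationary for all $x$ near $K$, and such that $e$ and its first $x$-derivatives have norm $\|\cdot\|\le\delta$ on $K$.*

*Proof.* We first show that no nontrivial combination $cq_\theta+v\cdot\partial_\theta q_\theta$ vanishes to infinite order at a point. Such a combination would vanish identically, by analyticity. Regularity gives
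$$
\int q_\theta\;v\cdot\partial_\theta s_\theta=0,\qquad \int(v\cdot\partial_\theta q_\theta)(v\cdot\partial_\theta s_\theta)=-v^\top J(\theta)v,
$$
the second identity following from the first by differentiation. Hence $v=0$, and then $c=0$.

By compactness, there is a $k$ such that the $k$-jets in $x$ of $q_\eta,\partial_{\eta_1}q_\eta,\dots,\partial_{\eta_n}q_\eta$ are linearly independent near $K\times\Theta_2$. Inverting their Gram matrix gives operators $E^j_\eta$ of order at most $k$ such that, there,
$$
\varepsilon_j:=E^j_\eta q_\theta=\theta_j-\eta_j+O(|\theta-\eta|^2).
$$

Write $F=\sum F_i\partial_i$ with admissible $F_i$, and treat each $F_i$ separately. By Lemma 4.2, choose $H^0_\eta$ so that $e^0=F_i-H^0_\eta q_\theta$ is small in $C^4(K\times\Theta_2\times\Theta_2)$. Put
$$
a_j(x,\eta)=\partial_{\eta_j}e^0\big|_{\theta=\eta},\qquad H_\eta=H^0_\eta-\sum_j a_jE^j_\eta .
$$
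The new error is $e^0+\sum_j a_j\varepsilon_j$. It is stationary, because on the diagonal $\varepsilon_j=0$ and $\partial_{\eta_l}\varepsilon_j=-\delta_{jl}$. Its $C^3$ norm is at most a constant times the $C^4$ norm of $e^0$, and the constant does not depend on $H^0$. ∎

## 5. Concave extension

We next identify a condition under which operators prescribed along the model come from a concave generator.

**Lemma 5.1.** *Let $L_\eta=\sum_\alpha l_\alpha(x,\eta)\partial_\alpha$ have finite order on each compact subset of $\mathcal X$. Suppose that*
$$
\Gamma(L_\eta q_\theta)\ge c(x)|\theta-\eta|^2\qquad(\theta,\eta\in\Theta_1),
$$
*with $c$ continuous and positive. Then there is a concave generator with $L[q_\theta]=L_\theta$ for all $\theta\in\Theta$. It satisfies $b(x;p,q)>0$ whenever $\nabla\ln p(x)\ne\nabla\ln q(x)$, and it has finite order if $L_\eta$ does.*

*Proof.* Take a relatively compact coordinate ball $V$, on which $L_\eta$ has order at most $k\ge1$. Let $u$ comprise the coordinates with $1\le|\alpha|\le k$, and let $u_\theta(x)$ be its value for $q_\theta$. Define
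$$
A_\eta(x,u)=l_\emptyset(x,\eta)+\sum_{1\le|\alpha|\le k} l_\alpha(x,\eta)u_\alpha,\qquad B(x,u,\eta)=A_\eta(x,u)-\epsilon|u-u_\eta(x)|^2 .
$$
We have $L_\eta q_\theta=q_\theta A_\eta(x,u_\theta)$, and $u_\theta$ is Lipschitz in $\theta$. So for small $\epsilon>0$ there is $c'>0$ with
$$
B(x,u_\theta,\eta)-B(x,u_\theta,\theta)\ge c'|\theta-\eta|^2\qquad(x\in V;\ \theta,\eta\in\Theta_1).\tag{5}
$$

Put $G(x,u)=\min_{\eta\in\Theta_1}B(x,u,\eta)$. This function is continuous, and $G+\epsilon|u|^2$ is concave in $u$, being a minimum of affine functions.

Let $V'$ be a ball with closure in $V$, and set $M=\{(x,u_\theta(x)):x\in\overline{V'},\ \theta\in\Theta\}$. By (5), at each point of $M$ the minimizing $\eta$ is unique, interior to $\Theta_1$, and nondegenerate. The implicit function theorem shows that $G$ is smooth on an open set $O\supset M$. Moreover $G\le A_\theta$, with equality at $u=u_\theta$. Thus $A_\theta$ is the tangent plane of $G$ at $u_\theta$.

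Let $G_\tau$ be a mollification of $G$ in $(x,u)$ at scale $\tau$. Its Hessian in $u$ is at most $-2\epsilon$ times the identity. Choose $\chi\in C_c^\infty(O)$ equal to one near $M$, and put
$$
\Phi_V=G_\tau+\chi\,(G-G_\tau)\qquad(x\in V').
$$
On the support of $\chi$ we have $G_\tau\to G$ in $C^2$. For small $\tau$, therefore, $\Phi_V$ is smooth and strictly concave in $u$. It equals $G$ near $M$.

Combine these functions using a locally finite partition of unity in $x$. This preserves concavity and the tangent planes $A_\theta$, so $L[q_\theta]=L_\theta$. Each $\Phi_V$ is strictly concave in a set of coordinates that includes the first-order ones, which gives the assertion about $b$. ∎

## 6. Universality

Adding $\operatorname{div}\circ H_\eta$ to an operator $L_\eta$ does not change $L_\eta^*1$, but it redistributes $L_\eta q_\theta$ over the sample space. This is the linear counterpart of PDL's gauge transformation. We use it to spread the divergence of $S$ so that it is positive at every point.

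**Proposition 6.1.** *Let $S$ be regular. Let $L^0_\eta$ be of finite order with $(L^0_\eta)^*1=s_\eta$, and let $F$ be an admissible vector field. Suppose that $R=L^0_\eta q_\theta+\operatorname{div}F$ is integrable in $x$ and satisfies*
$$
\Gamma R\ge c(x)|\theta-\eta|^2,\qquad\int R\,dx=S(\theta,\eta)\qquad(\theta,\eta\in\Theta_1),\tag{6}
$$
*with $c$ continuous and positive. Then there is a concave generator $\phi$ such that $S_\phi(x,Q_\theta)=S(x,Q_\theta)$ for all $x$ and all $\theta\in\Theta$, and $S_\phi$ is strictly proper relative to $\mathcal P_\Theta$. If $F$ vanishes for $x$ outside a fixed compact set, $\phi$ has finite order.*

*Proof.* Let $(\psi_j)_{j\ge1}$ be a locally finite partition of unity with compact supports. Apply Lemma 4.3 on the support of $\psi_j$, obtaining an operator $H_{j,\eta}$ and an error $e_j$. If $\psi_jF\equiv0$, take $H_{j,\eta}=0$.

The function $r_j=\operatorname{div}(\psi_je_j)$ is stationary and has integral zero. By choosing the accuracy we can arrange that
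$$
C_0\|r_j(x)\|\le2^{-j-1}c(x),\qquad\int\|r_j(x)\|\,dx\le2^{-j}.
$$
Set
$$
L_\eta=L^0_\eta+\sum_j\operatorname{div}\circ\,\psi_jH_{j,\eta}.
$$
Then $L_\eta^*1=s_\eta$ and $L_\eta q_\theta=R-\sum_jr_j$. By (2) and (6),
$$
\Gamma(L_\eta q_\theta)\ge\tfrac12c(x)|\theta-\eta|^2,\qquad\int L_\eta q_\theta\,dx=S(\theta,\eta).\tag{7}
$$
Lemma 5.1 now gives a concave generator with $S_\phi(x,Q_\theta)=L_\theta^*1=s_\theta(x)$ for $\theta\in\Theta$. If $F$ has compact support, the sum defining $L_\eta$ is finite, and so is the order.

It remains to check propriety. Let $p$ and $q$ equal $aq_\theta$ and $a'q_\eta$ outside a compact set, with $\theta,\eta\in\Theta$. By homogeneity, $L[q]-L_\eta$ has compactly supported coefficients. In the notation (4),
$$
\beta(L[q],p)=\beta(L[q]-L_\eta,p)+\beta(L_\eta,p-aq_\theta)+a\,\beta(L_\eta,q_\theta).
$$
The first two terms integrate to zero by compact support, and the third does so by (7). Hence $S_\phi(P,Q)=\int L[q]p$, and
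$$
S_\phi(P,Q)-S_\phi(P,P)=\int b(x;p,q)\,dx\ge0 .
$$
Equality forces $\nabla\ln p=\nabla\ln q$ everywhere, and so $P=Q$. ∎

We can now prove the main result.

**Theorem 6.2.** *Let $S$ be regular on an analytic model, and let $\Theta\subset U$ be compact. There is a homogeneous local rule $S_\phi$, with a smooth concave generator, such that*
$$
S_\phi(x,Q_\theta)=S(x,Q_\theta)\qquad(x\in\mathcal X,\ \theta\in\Theta).
$$

1. *If $\mathcal X$ is compact, $S_\phi$ has finite order and is strictly proper relative to all of $\mathcal P$.*
2. *If $\mathcal X=\mathbb R^d$, $S_\phi$ has finite order on each compact set and is strictly proper relative to $\mathcal P_\Theta$.*

*Proof.* Choose a smooth positive probability density $\rho$, and put
$$
g(x,\theta,\eta)=\rho(x)S(\theta,\eta)-q_\theta(x)s_\eta(x).
$$
This function is admissible and has integral zero. If $\mathcal X$ is compact, let $F=\nabla\Delta^{-1}g$. If $\mathcal X=\mathbb R^d$, let $F$ have first component $\int_0^{x_1}g\,dx_1$ and all other components zero. In both cases $F$ is admissible and $\operatorname{div}F=g$.

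Take $L^0_\eta$ to be multiplication by $s_\eta$. Then $R=\rho(x)S(\theta,\eta)$, which satisfies (6) by (1). Proposition 6.1 applies. ∎

**Corollary 6.3.** *If the log score is regular on an analytic model, there is a rule as in Theorem 6.2 whose minimum-score estimator over $\Theta$ is the maximum likelihood estimator, for every sample.*

On $\mathbb R^d$, the restriction on the tails of $P$ and $Q$ can be exchanged for a restriction on the outcome.

**Corollary 6.4.** *In the setting of Theorem 6.2, let $K\subset\mathbb R^d$ be compact. There is a homogeneous local rule of finite order, proper relative to all of $\mathcal P$, that equals $S(x,Q_\theta)$ for all $x\in K$ and $\theta\in\Theta$.*

*Proof.* Multiply $\phi$ by a nonnegative function in $C_c^\infty(\mathbb R^d)$ that equals one near $K$, and apply Lemma 3.1. ∎

## 7. Polynomial exponential families

Let $r$ be even and $1\le t<r$. Consider the model on $\mathbb R^d$ given by
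$$
q_\theta(x)\propto\exp\Big\{\sum_{1\le|\beta|\le t}\theta_\beta x^\beta-\sum_{i=1}^dx_i^r\Big\},\tag{8}
$$
with $U=\mathbb R^n$. The log score is regular. The case $t=r-1$ is the family of Pabbaraju et al. (2023).

**Theorem 7.1.** *For the model (8) and any compact $\Theta$, the log score coincides on $\mathbb R^d\times\Theta$ with a homogeneous local rule of finite order. This rule has a concave generator and is strictly proper relative to $\mathcal P_\Theta$.*

*Proof.* We construct $L^0_\eta$ so that the inequality in (6) already holds in the tails. Estimates below are for large $|x|$, locally uniformly in the parameters. The exponents $j_0,j_1,j_2$ depend only on $d,r,t$.

*Step 1: two explicit operators.* Put $w=\ln(q_\theta/q_\eta)$, a polynomial in $x$ of degree at most $t$. Taylor's formula gives
$$
\theta_\beta-\eta_\beta=\sum_{|\gamma|\le t-|\beta|}\frac{(-x)^\gamma}{\beta!\,\gamma!}\,\partial^{\beta+\gamma}w(x).\tag{9}
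$$
Define $E^\beta_\eta p$ by replacing $\partial^{\beta+\gamma}w$ in this sum with $q_\eta\,\partial^{\beta+\gamma}(p/q_\eta)$. Then $E^\beta_\eta q_\theta=q_\theta\varepsilon_\beta$, where $\varepsilon_\beta$ is a polynomial in $x$ and equals $\theta_\beta-\eta_\beta+O(|\theta-\eta|^2)$.

Let $M_\eta$ be the operator $L[q_\eta]$ for the generator with $\Phi=-\sum_{1\le|\alpha|\le t}u_\alpha^2$. The derivatives of $\ln q$ are polynomials in $u$, and $u_\theta(x)$ grows polynomially. Hence (9) gives
$$
\Gamma(M_\eta q_\theta)=q_\theta|u_\theta-u_\eta|^2\ge c\,|x|^{-j_0}q_\theta|\theta-\eta|^2 .\tag{10}
$$

*Step 2: approximate transport.* Let $\mathcal O_j$ denote the smooth functions of $(x,\theta,\eta)$, $x\ne0$, for which every derivative of total order $i$ in $x$, and any order in the parameters, is $O(|x|^{j-i})$. Define
$$
Z=\frac{x}{r\sum_ix_i^r},\qquad Tv=v+\operatorname{div}(Zv).
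$$
Since $1+Z\cdot\nabla\ln q_\theta\in\mathcal O_{-1}$, the operator $T$ maps $q_\theta\mathcal O_j$ into $q_\theta\mathcal O_{j-1}$.

The function $v=(M_\eta-s_\eta)q_\theta$ belongs to $q_\theta\mathcal O_{j_1}$. For a large integer $N$, put $H^1_\eta=-Z\sum_{i=0}^{N-1}T^i(M_\eta-s_\eta)$. Telescoping gives
$$
q_\theta s_\eta+\operatorname{div}(H^1_\eta q_\theta)=M_\eta q_\theta-T^Nv,\qquad T^Nv\in q_\theta\mathcal O_{j_1-N}.\tag{11}
$$

*Step 3: restoring stationarity.* Write $\partial_{\eta_\beta}T^Nv|_{\eta=\theta}=q_\theta h_\beta(x,\theta)$, so that $h_\beta\in\mathcal O_{j_1-N}$. The vector field
$$
V_\beta(x,\theta)=-x\int_1^\infty h_\beta(\tau x,\theta)\,\frac{q_\theta(\tau x)}{q_\theta(x)}\,\tau^{d-1}\,d\tau
$$
satisfies $\operatorname{div}(q_\theta V_\beta)=q_\theta h_\beta$. For large $|x|$ the density ratio is at most one, and each differentiation costs at most a factor $C|\tau x|^r$. So for large $N$, the derivatives of $V_\beta$ of order at most three are $O(|x|^{j_1-N+3r+1})$.

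Put $H^2_\eta=-\sum_\beta V_\beta(x,\eta)E^\beta_\eta$. Then $\operatorname{div}(H^2_\eta q_\theta)-T^Nv$ is stationary. Together with its first two $\eta$-derivatives, it is $O(q_\theta|x|^{j_2-N})$.

Take a smooth function $\zeta$ that vanishes near the origin and equals one for $|x|\ge1$. Define
$$
L^0_\eta=s_\eta+\operatorname{div}\circ\,\zeta(H^1_\eta+H^2_\eta),\qquad R^0=L^0_\eta q_\theta .
$$
Fix $N>j_0+j_2$ large enough for the preceding estimates. Apply (2) for each fixed $\theta$, and use (10) and (11). It follows that, outside some ball, $R^0$ is stationary and
$$
\Gamma R^0\ge\tfrac12c\,|x|^{-j_0}q_\theta|\theta-\eta|^2 .\tag{12}
$$
Also $(L^0_\eta)^*1=s_\eta$. Since $q_\theta$ decays faster than any power, $\int R^0\,dx=S(\theta,\eta)$.

*Step 4: the interior.* Let $\chi\in C_c^\infty(\mathbb R^d)$ take values in $[0,1]$ and equal one on a large ball. Put
$$
S_1=\int\chi R^0\,dx=S-\int(1-\chi)R^0\,dx,\qquad\rho=\chi\Big/\int\chi .
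$$
The function $S-S_1$ is stationary, and its norm tends to zero as the ball grows. By (1) and (2) we may assume that $\Gamma S_1\ge\frac12c_0|\theta-\eta|^2$.

The function $\rho S_1-\chi R^0$ is admissible, has compact support and integrates to zero. The compactly supported Poincaré lemma gives a continuous linear right inverse of $\operatorname{div}$ on such functions. So it equals $\operatorname{div}F$ for an admissible $F$ with compact support. Then
$$
R=R^0+\operatorname{div}F=(1-\chi)R^0+\rho S_1
$$
satisfies (6), by (12) and the bound on $\Gamma S_1$. Proposition 6.1 completes the proof. ∎

## 8. Model-free rules

The preceding constructions use the model, including its normalizing constants. We now give rules on $\mathbb R^d$ that use neither. The idea is to approximate the average of $q$ over a cube by a symmetric differential operator.

### 8.1. Local averaging

**Lemma 8.1.** *For every integer $k\ge1$ there is an explicit polynomial $\pi_k$ with $\pi_k(0)=1$ and*
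$$
|\pi_k(y^2)|\le(2/k)\,e^{y/k}\qquad(y\ge1).
$$

*Proof.* The map $w(z)=\frac4{\pi k}\operatorname{artanh}z$ takes the unit disc onto the strip $|\operatorname{Im}w|<1/k$. Expand
$$
\cos\{y\,w(z)\}=\sum_{j\ge0}a_j(y^2)z^j .
$$
Each $a_j$ is a polynomial, with $a_0=1$ and $a_j(0)=0$ for $j\ge1$. Cauchy's estimate gives $|a_j(y^2)|\le e^{y/k}$ for $y\ge0$.

Let $z_k=\tanh(\pi k^2/4)$, and choose $N$ with $z_k^{N+1}/(1-z_k)\le1/k$. Define
$$
\pi_k(y^2)=\frac1k\int_0^k\sum_{j=0}^Na_j(y^2)\tanh^j(\pi kw/4)\,dw .
$$
This differs from $k^{-1}\int_0^k\cos(yw)\,dw=\sin(ky)/(ky)$ by at most $e^{y/k}/k$. ∎

Fix a cube $\mathcal C=[-a,a]^d$, and write $\bar f$ for the average of $f$ over it. Put
$$
\mathcal L=-\sum_i\partial_i\,(a^2-x_i^2)\,\partial_i,\qquad A_k=\pi_k(\mathcal L).
$$
The coefficient $a^2-x_i^2$ vanishes on the corresponding faces of the cube. Hence
$$
\int_{\mathcal C}f\,A_kg=\int_{\mathcal C}g\,A_kf\tag{13}
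$$
for all smooth $f,g$, with no boundary conditions.

The eigenfunctions of $\mathcal L$ are the products $P_\nu$ of rescaled Legendre polynomials, with eigenvalues $\lambda_\nu=\sum_i\nu_i(\nu_i+1)$. For $\varrho>1$, let $D_\varrho$ be the $d$-fold product of the open elliptical region with foci $\pm a$ and sum of semiaxes $a\varrho$.

**Lemma 8.2.** *Let $1<\varrho'<\varrho$. There is a constant $C$ such that, for all large $k$ and every bounded holomorphic $f$ on $D_\varrho$,*
$$
\sup_{D_{\varrho'}}|A_kf-\bar f|\le\frac Ck\,\sup_{D_\varrho}|f| .
$$

*Proof.* Suppose that $|f|\le1$, and write $f=\sum c_\nu P_\nu$, so that $c_0=\bar f$. We use the classical bounds
$$
|c_\nu|\le C\varrho^{-|\nu|}\prod_i(2\nu_i+1),\qquad\sup_{D_{\varrho'}}|P_\nu|\le\varrho'^{\,|\nu|}.
$$
The first follows from the geometric decay of the Chebyshev coefficients of $f$ and orthogonality. The second holds because each Legendre polynomial is a convex combination of Chebyshev polynomials of no greater degree.

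For $\nu\ne0$ we have $1\le\sqrt{\lambda_\nu}\le2|\nu|$, so Lemma 8.1 gives $|\pi_k(\lambda_\nu)|\le(2/k)e^{2|\nu|/k}$. Now sum the series $A_kf-\bar f=\sum_{\nu\ne0}\pi_k(\lambda_\nu)c_\nu P_\nu$, with $k$ so large that $e^{2/k}\le(\varrho/\varrho')^{1/2}$. ∎

### 8.2. The rules and their efficiency

Let $g_k$ be a smooth concave function on $\mathbb R$ that equals $\ln v$ for $v\ge1/k$. Define
$$
S_{a,k}(x,Q)=1_{\mathcal C}(x)\big[g_k(v)-v\,g_k'(v)+A_k\{g_k'(v)\}\big],\qquad v=\frac{A_kq}{q}.\tag{14}
$$
Inside the cube, this is the key local rule generated by $q\,g_k(A_kq/q)$.

**Theorem 8.3.** *The rules (14) are homogeneous, of finite order, and proper relative to all of $\mathcal P$. They have the following properties.*

1. *For every positive real-analytic density $q$, uniformly in $x$,*
$$
S_{a,k}(x,Q)\longrightarrow-1_{\mathcal C}(x)\ln\{q(x)/\bar q\}\qquad(k\to\infty).
$$
2. *Suppose that the log score is regular on an analytic model. Let $\Theta$ be compact and $\epsilon>0$. For all large $a$, and then all large $k$, the minimum-score estimator for $S_{a,k}$ is consistent on $\Theta$. At every interior $\theta\in\Theta$ it is asymptotically normal, with covariance at most $(1+\epsilon)I(\theta)^{-1}$.*

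The limit in part 1 is equivalent to the conditional likelihood score of Diks, Panchenko and van Dijk (2011).

*Proof.* Homogeneity and finite order are immediate. With $v_p=A_kp/p$, equation (13) and concavity give
$$
S_{a,k}(P,Q)=\int_{\mathcal C}p\,\{g_k(v)+g_k'(v)(v_p-v)\}\ge\int_{\mathcal C}p\,g_k(v_p)=S_{a,k}(P,P).
$$

We prove part 1 with a parameter included. Given $\theta_0$, choose $\varrho>1$ and a complex ball $B$ about $\theta_0$ such that $q$ is bounded and holomorphic on $D_\varrho\times B$, with real part bounded below by a positive constant.

By Lemma 8.2, $A_kq\to\bar q$ uniformly on $D_{\varrho'}\times B$. Thus $q/A_kq\to q/\bar q$ uniformly there. A second application of the lemma gives $A_k(q/A_kq)\to1$ uniformly on $\mathcal C\times B$.

For real arguments and large $k$ we have $v\ge1/k$ on $\mathcal C$, and therefore
$$
S_{a,k}=\ln A_kq-\ln q-1+A_k(q/A_kq).
$$
The right side converges uniformly on $\mathcal C\times B$. This proves part 1. By Cauchy's estimates, all parameter derivatives also converge, uniformly on $\mathcal C\times\Theta_2$.

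For the limiting rule, both $J$ and $K$ equal
$$
I_a(\theta)=Q_\theta(\mathcal C)\operatorname{Cov}_\theta(\ell_\theta\mid X\in\mathcal C).
$$
By domination, $I_a\to I$ uniformly on $\Theta_2$ as $a\to\infty$. Fix $a$ so large that $I_a^{-1}\le(1+\epsilon/2)I^{-1}$.

The divergence of the limiting rule is $Q_\theta(\mathcal C)$ times the Kullback–Leibler divergence between the conditional distributions on $\mathcal C$. It is positive for $\eta\ne\theta$, by analyticity and identifiability, and so satisfies a bound of the form (1). The expected scores of $S_{a,k}$ are stationary by propriety, and they converge in the norm $\|\cdot\|$. By (2), they too satisfy such a bound for large $k$.

The scores and their parameter derivatives are bounded. Consistency and asymptotic normality therefore follow from the standard theorems on $M$-estimators (van der Vaart, 1998, Theorems 5.7 and 5.23). Finally, $J^{-1}KJ^{-1}\to I_a^{-1}$ uniformly on $\Theta$ as $k\to\infty$. ∎

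## 9. Sharpness

We work on the line. A homogeneous rule of order $m$, with a smooth score function, depends on $x$ and on the derivatives of $\ln q$ of orders $1,\dots,m$. Consequently
$$
\partial_\theta s_\theta(x)=\sum_{j=1}^mc_j(x,\theta)\,\ell_\theta^{(j)}(x)\tag{15}
$$
for some smooth coefficients $c_j$.

**Proposition 9.1.** *Suppose that a homogeneous rule of order $m$ equals the log score on an open parameter set in an $n$-dimensional analytic model with nonsingular information. Then $m\ge n$.*

*Proof.* Fix $\theta$. By (15), every component $f$ of $\ell_\theta$ solves $f+\sum_jc_jf^{(j)}=0$. On some interval this is a nonsingular linear equation of order at most $m$. The $n$ components are linearly independent on that interval, by analyticity. ∎

The next two examples concern the model $q_\theta(x)\propto\exp\{\theta h(x)-x^2/2\}$ with $h$ bounded. Here $\ell_\theta=h-\mathrm E_\theta h$.

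**Example 9.1 (Finite order can fail).** Let $W\not\equiv0$ be a real entire function with a zero of order $j$ at each positive integer $j$, and put $h=W^2/(1+W^2)$. The model is analytic and the log score is regular. For any homogeneous rule of order $m\ge1$, equation (15) gives $\partial_\theta s_\theta(m)=0$, whereas $\ell_\theta(m)=-\mathrm E_\theta h\ne0$. These two continuous functions are therefore not perfectly correlated. No such rule is efficient at any $\theta$, so part 2 of Theorem 6.2 cannot be strengthened to finite order.

**Example 9.2 (Smoothness is not enough).** Let $h$ increase smoothly from $0$ to $1$ on $[-\delta,\delta]$ and be constant on either side. By (15), $\partial_\theta s_\theta$ vanishes outside this interval, whatever the order of the rule. The Cauchy–Schwarz inequality bounds the efficiency by $Q_\theta([-\delta,\delta])/\operatorname{Var}_\theta h$, which tends to zero with $\delta$.

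## 10. Discussion and further work

At order zero, locality singles out the log score. Once derivatives are allowed, it places no restriction on a regular proper rule over a compact analytic model, even when homogeneity is required as well. The inefficiency of score matching is thus a property of the particular rule. Any general lower bound for local rules on such models must restrict something further, such as their order or the size of their coefficients.

These are statistical results, and we make no claim of computational advantage. The exact rules encode the normalizing constants of the model, and the model-free rules have very high order. Two questions remain open. One is the least order needed to reach a given efficiency in a given model. The other is whether the rules of Theorem 7.1 can be chosen with polynomial growth, so that they are proper on a model-independent class like that of Ehm and Gneiting (2012).
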